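\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\CSR}{\mathsf{CSR}}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Capacitated sum of radii with slightly more than $k$ clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In capacitated clustering with a radius objective, we serve the clients in a metric space with $k$ balls, each limited by the capacity of its center, and minimize the sum of the $p$-th powers of the radii. The case $p=1$ is capacitated sum of radii. For finite $p$, the known constant-factor algorithms take time exponential in $k$.

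We determine when polynomial time suffices for every fixed $p>1$, under soft capacities and under uniform hard capacities with clients as possible centers. A constant ratio is NP-hard to achieve with $k$ balls, and even with $k+o(k)$ balls. With $(1+\eps)k$ balls and no capacity violation, we achieve ratio $O(1/\eps^2)$ for every fixed $p\ge1$. For the sum of radii we improve this to $O(\log(1/\eps))$. The case $p=1$ with exactly $k$ balls remains open.
\end{abstract}

\section{Introduction}

An instance of $\CSR_p$ consists of facilities $F$ with capacities $u_i\in\mathbb Z_{>0}$, clients $C$, a metric $d$ on $F\cup C$ and an integer $k$. Points may be co-located, and $n=|F|+|C|$. A \emph{ball} is a pair $(i,r)$ with $i\in F$ and $r\ge0$. It can serve up to $u_i$ clients within distance $r$ of $i$, and it costs $r^p$. We want to serve all clients with at most $k$ balls at minimum total cost. The problem $\CSR_1$ is capacitated sum of radii, and the limit $p\to\infty$ corresponds to capacitated $k$-center.

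Without capacities, the sum of radii is well understood. Charikar and Panigrahy \cite{CP04} gave a constant approximation, Buchem et al.\ \cite{BERW24} obtained $3+\eps$, and a PTAS was announced recently \cite{PTAS26}. With capacities and $p=\infty$, constant ratios are also achievable in polynomial time \cite{CHK12,ABC15}.

With capacities and finite $p$, progress has come from algorithms that are exponential in $k$. Inamdar and Varadarajan \cite{IV20} obtained a constant ratio for uniform capacities. Later papers improved it and extended it to arbitrary capacities and to other norms of the radii \cite{BLS23,JKY24,FG24,DL26b}. For $p=1$ the best ratio is now $3$, in time $2^{O(k^2)}n^{O(1)}$ \cite{FPT26}. The known lower bounds are constants \cite{FG24,DL26b}. To our knowledge, the existence of a polynomial-time constant approximation was open for every finite $p$, even with $(2-\eps)k$ balls.

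Capacities are \emph{soft} if several balls may share a center and \emph{hard} otherwise. We use arbitrary soft capacities unless we say otherwise. This also covers uniform hard capacities with $C\subseteq F$, because moving each ball to one of its own clients makes the centers distinct and at most doubles the radii.

\paragraph{Our contributions}
Let $\opt$ be the optimum cost with $k$ balls. A $(\gamma,\beta)$-approximation respects all capacities, opens at most $\gamma k$ balls, and has cost at most $\beta\cdot\opt$. Throughout, $0<\eps\le1/2$.

\begin{theorem}\label{thm:p}
For every fixed $p\ge1$, $\CSR_p$ has a deterministic $(1+\eps,\,O(55^p/\eps^2))$-approximation with running time $n^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:one}
$\CSR_1$ has a randomized $(1+\eps,\,O(\log\frac1\eps))$-approximation with running time $n^{\mathrm{poly}(1/\eps)}$ and success probability at least $1-2^{-n}$.
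\end{theorem}

For $p>1$ the additional balls cannot be avoided.

\begin{theorem}\label{thm:hard}
For every $p>1$ there is $c_p>0$ such that, unless $\mathrm P=\mathrm{NP}$, $\CSR_p$ has no polynomial-time $(1,c_p\ln n)$-approximation, and no polynomial-time $(1+\eps,\,c_p\ln\frac1\eps)$-approximation for any sufficiently small constant $\eps$. This holds for $F=C$ and uniform capacities, soft or hard.
\end{theorem}

So for $p>1$, any linear number of additional balls permits a constant ratio, and no sublinear number does. We do not obtain a constant ratio for $p=1$ with exactly $k$ balls, and our algorithms do not handle non-uniform hard capacities.

\paragraph{Overview}
Expensive balls are few, so we can afford several copies of each. Cheap balls can all be given the same radius, which turns them into a capacitated $k$-supplier problem. The difficulty is to divide the clients between the two kinds. One expensive ball may take a few clients from each of many places and save a whole ball in each place.

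For Theorem~\ref{thm:p}, we take from each neighborhood as many clients as the LP gives to expensive balls with ``probability'' $\Omega(\eps)$. If the remaining clients need too many cheap balls, we find a violated inequality. This is the round-or-cut method \cite{CFLP00,ASS14,Li16}. Dai and Li \cite{DL26a} and Zhao and Xiao \cite{ZX26} also derive their cuts from the output of an approximation algorithm for a subproblem.

For Theorem~\ref{thm:one}, we split the clients with the random partition of C\u alinescu, Karloff and Rabani \cite{CKR04}, at a scale that varies with the location. Each point sees only $\mathrm{poly}(1/\eps)$ competing centers, which gives the logarithmic loss. A ball that is cut is replaced by a share of a larger ball from a small list. Inside each part we use a dichotomy of Li \cite{Li16}: a solution with few balls can be enumerated, and a solution with many balls can pay for rounding errors.

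\paragraph{Organization}
Section~\ref{sec:lp} states the basic LP, and Section~\ref{sec:basic} rounds it with $4k$ balls. Sections~\ref{sec:round}, \ref{sec:log} and~\ref{sec:hard} prove the three theorems in order. Section~\ref{sec:disc} lists open problems. Two standard arguments appear in Appendix~\ref{app}.

\section{The basic LP}\label{sec:lp}

We may assume that $k\le|C|$ and $\eps\ge1/(2k)$. We may also assume that $\opt>0$, since a solution of cost zero is found by using the largest facility at each client location. Fix $T$ with $\opt\le T\le2\opt$. One of the numbers $2^ad(i,j)^p$ with $0\le a\le\ceil{\log_2k}$ qualifies, so we try all of them and return the cheapest valid output. For non-integer $p$, rounding the numbers $r^p$ up to powers of two affects only the constants, and we ignore it below.

For a ball $b$ we write $i_b$, $r_b$ and $u_b$ for its center, radius and capacity. We also regard $b$ as the set of clients within distance $r_b$ of $i_b$. The LP has a variable $y_b\ge0$ for the number of copies of each ball $b=(i,d(i,j))$. It has a variable $x_{b,j}\ge0$ for serving $j$ by a copy of $b$, with $x_{b,j}=0$ if $j\notin b$. Let $x_{b,J}=\sum_{j\in J}x_{b,j}$. The constraints are
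\begin{equation}\label{lp}
\sum_by_b\le k,\qquad \sum_br_b^py_b\le T,\qquad \sum_bx_{b,j}=1,\qquad x_{b,j}\le y_b,\qquad x_{b,C}\le u_by_b,
\end{equation}
where the last three range over all $j$ and $b$.

The usual gap instance for capacitated $k$-median (see \cite{Li16}) applies here too. Take $u$ distinct locations, each with $u+1$ clients and a facility of capacity $u$, and let $k=u+1$. The LP opens $1+1/u$ balls of radius zero at each location. Every integral solution with fewer than $2u$ balls has positive cost. Hence the LP alone gives no bound with $(2-\eps)k$ balls.

\section{An $(O(1),O(1))$-approximation from the basic LP}\label{sec:basic}

The next lemma combines the primal--dual algorithm of Jain and Vazirani \cite{JV01} with the pruning by radius of \cite{CP04}. We state it in the generality needed in Section~\ref{sec:log}, and prove it in Appendix~\ref{app}.

We are given a set of balls $t$, each with a \emph{fee} $f_t>0$ and a \emph{rate} $q_t\ge0$. We are also given non-empty client sets $P$, called \emph{items}. Each item has a non-decreasing function $v_P:\{q_t\}_t\cup\{\infty\}\to[0,\infty]$. It pays $v_P(q_t)$ if it uses $t$, and $v_P(\infty)$ if it uses no ball.

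\begin{lemma}\label{lem:pd}
Suppose that every item $P$ has $v_P(\infty)<\infty$ or lies in a ball $t$ with $v_P(q_t)<\infty$. In polynomial time we can find finite numbers $\alpha_P\ge0$, select some balls, and let each item use at most one selected ball, so that:
\begin{enumerate}
\item[(a)] an item that uses $t$ lies within distance $3r_t$ of $i_t$;
\item[(b)] $\alpha_P\le v_P(\infty)$ for every $P$, and $\sum_{P\subseteq t}(\alpha_P-v_P(q_t))^+\le f_t$ for every $t$;
\item[(c)] the fees of the selected balls and the payments of the items sum to at most $\sum_P\alpha_P$.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:cover}
Let $Q\subseteq C$, and let each ball $t$ have a fee $f_t>0$. Suppose that $x',y'\ge0$ satisfy $\sum_tx'_{t,j}\ge1$ and $x'_{t,j}\le y'_t$ for $j\in Q$, that $x'_{t,Q}\le u_ty'_t$, and that $x'_{t,j}=0$ for $j\notin t$. In polynomial time we can serve $Q$ by copies of these balls with tripled radii, whose fees sum to at most $2\sum_tf_ty'_t$.
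\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:pd} with the single clients of $Q$ as items, $q_t=f_t/u_t$ and $v_j(q)=q$. By (c), every client uses a ball. If $\ell$ clients use $t$, open $\ceil{\ell/u_t}$ copies of $t$. Their fees sum to at most $f_t+\ell q_t$. By (c) and (b), the total is at most
\[
\sum_j\alpha_j\le\sum_{t,j}x'_{t,j}\alpha_j\le\sum_tq_tx'_{t,Q}+\sum_ty'_t\sum_{j\in t\cap Q}(\alpha_j-q_t)^+\le2\sum_tf_ty'_t.\qedhere
\]
\end{proof}

Apply the corollary to a solution of \eqref{lp} with $f_b=r_b^p+T/k$. The fees of the opened balls sum to at most $4T$, which gives the following.

\begin{corollary}\label{cor:start}
In polynomial time we can serve $C$ with at most $4k$ balls of total cost at most $4\cdot3^pT$.
\end{corollary}

\section{Rounding with $(1+\eps)k$ balls}\label{sec:round}

We now prove Theorem~\ref{thm:p}. Given a solution $(x,y)$ of \eqref{lp}, we either round it or separate it from all integral solutions. We use one external result.

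\begin{theorem}[An et al.\ \cite{ABC15}]\label{thm:supplier}
Capacitated $k$-supplier has a polynomial-time $11$-approximation. That is, if $K$ balls of radius $r$ can serve a given set of clients, then the algorithm with budget $K$ serves them with at most $K$ balls of radius at most $11r$.
\end{theorem}

The theorem is proved for hard capacities. The soft version follows by duplicating facilities.

Let $\theta=\eps/5$ and $\tau=T/(\theta^2k)$. A ball $b$ of the LP is \emph{cheap} if $r_b^p\le\tau$ and \emph{expensive} otherwise. Let $\rho$ be the largest radius of a cheap ball, or $0$ if there is none. For $J\subseteq C$ and an integer $e\ge1$, define
\[
z(J,e)=\sum_{b\text{ expensive}}\min\{x_{b,J}/e,\ y_b\}.
\]
This quantity is non-increasing in $e$.

\begin{claim}\label{cl:z}
If an integral solution serves at least $e$ clients of $J$ by expensive balls, then it has $z(J,e)\ge1$.
\end{claim}
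\begin{proof}
If some expensive $b$ has $x_{b,J}/e>y_b$, then $b$ is open and its term is $y_b\ge1$. Otherwise every term equals $x_{b,J}/e$, and the terms sum to at least $1$.
\end{proof}

\paragraph{Forming cells}
The \emph{share} of a client $j$ is the sum of $x_{b,j}$ over the expensive balls $b$. While clients remain, choose a remaining client $v$ of smallest share, and remove the set $J_v$ of remaining clients within distance $2\rho$ of $v$. The \emph{cells} $J_v$ partition $C$ and have diameter at most $4\rho$. No cheap ball contains two of the chosen clients $v$.

Let $e_v$ be the largest $e\in\{1,\dots,|J_v|\}$ with $z(J_v,e)\ge\theta$, or $0$ if there is none. Choose any $Q_v\subseteq J_v$ with $|Q_v|=e_v$, and let $Q=\bigcup_vQ_v$.

\begin{lemma}\label{lem:Q}
We can serve $Q$ with at most $2\theta k$ balls of total cost at most $2\cdot15^pT/\theta$.
\end{lemma}
\begin{proof}
Give each expensive ball $b$ the fee $r_b^p$, and multiply its radius by $5$. Set $y'_b=y_b/\theta$, and for $j\in Q_v$ set $x'_{b,j}=\min\{x_{b,J_v}/e_v,\,y_b\}/\theta$. Then $\sum_bx'_{b,j}=z(J_v,e_v)/\theta\ge1$ and $x'_{b,j}\le y'_b$. Also $x'_{b,Q}\le x_{b,C}/\theta\le u_by'_b$. If $x'_{b,j}>0$, then $b$ meets the cell of $j$, so $d(i_b,j)\le r_b+4\rho\le5r_b$.

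Corollary~\ref{cor:cover} now gives balls of radius $15r_b$ with total fee at most $2T/\theta$. Each fee exceeds $\tau$, so there are at most $2T/(\theta\tau)=2\theta k$ of them.
\end{proof}

\paragraph{Serving the remaining clients}
Call $v$ \emph{live} if $e_v<|J_v|$. For a live $v$ we have
\begin{equation}\label{eq:live}
z(J_v,|J_v|)\le z(J_v,e_v+1)<\theta.
\end{equation}
Since $x_{b,J_v}\le|J_v|y_b$, the left side is the average share in $J_v$. In particular some cheap ball meets $J_v$. Let $U_v$ be the largest capacity of a facility within distance $\rho$ of some client of $J_v$, and let $w_v=\ceil{|J_v|/U_v}$. Then $w_v$ balls of radius $5\rho$ can serve all of $J_v$.

\begin{claim}\label{cl:w}
$\sum_{v\text{ live}}w_v\le3k$.
\end{claim}
\begin{proof}
A live $v$ has the smallest share in its cell, so its share is less than $\theta$. The cheap balls that contain $v$ therefore have total $y$-value more than $1-\theta$. These sets of balls are disjoint for different $v$, so at most $k/(1-\theta)$ cells are live. Moreover,
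\[
(1-\theta)\sum_{v\text{ live}}\frac{|J_v|}{U_v}\le\sum_{v\text{ live}}\ \sum_{b\text{ cheap}}\frac{x_{b,J_v}}{u_b}\le\sum_by_b\le k.
\]
Hence $\sum w_v\le2k/(1-\theta)\le3k$.
\end{proof}

Run the algorithm of Theorem~\ref{thm:supplier} on $C\setminus Q$ with each budget $0,1,\dots,|C|$. Let $K$ be the smallest budget for which it returns radius at most $55\rho$. Such a budget exists, because balls of radius $5\rho$ can serve every live cell. Any solution for $C\setminus Q$ with radius $5\rho$ has at least $K$ balls.

\begin{lemma}\label{lem:cut}
Fix the cells and the numbers $e_v$, $w_v$ and $K$. Every integral solution satisfies
\begin{equation}\label{eq:cut}
\sum_{b\text{ cheap}}y_b+\sum_{v\text{ live}}w_v\,z(J_v,e_v+1)\ge K.
\end{equation}
\end{lemma}
\begin{proof}
We use the integral solution to serve $C\setminus Q$ with radius $5\rho$. Keep its cheap balls and enlarge them to that radius. Only live cells meet $C\setminus Q$, so consider a live $v$.

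Suppose that expensive balls serve at most $e_v$ clients of $J_v$. Then cheap balls serve at least $|J_v\setminus Q_v|$ clients of $J_v$. We give their places to the clients of $J_v\setminus Q_v$, which is possible because $J_v$ has diameter at most $4\rho$. Otherwise $z(J_v,e_v+1)\ge1$ by Claim~\ref{cl:z}, and we serve $J_v\setminus Q_v$ with $w_v$ new balls. The number of balls used is at most the left side of \eqref{eq:cut} and at least $K$.
\end{proof}

\paragraph{Rounding or cutting}
Suppose that $K\le(1+3\theta)k$. Together with Lemma~\ref{lem:Q}, we have served $C$ with at most $(1+5\theta)k=(1+\eps)k$ balls. The cost is at most
\[
2k\cdot55^p\tau+2\cdot15^pT/\theta\le200\cdot55^p\,\opt/\eps^2.
\]

Suppose instead that $K>(1+3\theta)k$. By \eqref{eq:live} and Claim~\ref{cl:w}, the point $(x,y)$ violates \eqref{eq:cut}. Replace each minimum in \eqref{eq:cut} by an argument that attains it at $(x,y)$. The result is a linear inequality of polynomial bit length that holds for every integral solution and fails at $(x,y)$.

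Use these inequalities and \eqref{lp} as the cuts in the ellipsoid method \cite{GLS88}. If every query were cut, the method would certify after polynomially many queries that the cuts have no common solution. The optimum solution satisfies all of them, so some query is rounded. This proves Theorem~\ref{thm:p}.

\section{A ratio of $O(\log\frac1\eps)$ for the sum of radii}\label{sec:log}

In this section $p=1$. Let $\delta=\eps/4$. Let $\Lambda$ be the least power of two above $c_0/\delta^2$, where $c_0$ is a large absolute constant. Set
\[
M=\Lambda^2,\qquad r_0=T/k,\qquad D=\Lambda r_0,\qquad W=10^5\,T\ln M .
\]
Thus $W=O(\log\frac1\eps)\,\opt$. For large $c_0$ we have
\begin{equation}\label{eq:par}
\frac{4(1+\log_2\Lambda)}{M}\le\frac1{6\Lambda}\le\delta
\qquad\text{and}\qquad \frac{7W}{D}\le\delta k.
\end{equation}

Let $A$ be the solution of Corollary~\ref{cor:start}, with at most $4k$ balls and cost at most $12T$. Let $O$ be an optimum solution, which we use only in the analysis. We assume that every ball in $A$ or $O$ serves a client. Let $Z$ be the multiset of centers of $A$. For a point $x$ define
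\[
R(x)=\min\{D,\ \text{the distance from $x$ to its $M$-th nearest element of }Z\},
\]
with $R(x)=D$ if $|Z|<M$. The function $R$ is $1$-Lipschitz, and fewer than $M$ elements of $Z$ are at distance less than $R(x)$ from $x$. For a ball $b$ let $\sigma_b=r_b+R(i_b)$. Then $R(j)\le\sigma_b$ for all $j\in b$.

\paragraph{Partitioning the clients}
Choose $\lambda\in[1/8,1/4]$ and an order of $Z$, independently and uniformly at random. Put each client $j$ in the part of the first $z\in Z$ with $d(j,z)<\lambda R(z)$. If there is no such $z$, then $j$ is \emph{loose} and forms a part by itself.

If $j$ is in the part of $z$, then $R(z)\le R(j)+R(z)/4$. So this part has diameter at most $R(z)/2\le R(j)$. It follows that
\begin{equation}\label{eq:contain}
\text{every part that meets a ball $b$ lies within distance $2\sigma_b$ of $i_b$.}
\end{equation}

A ball $b$ of $A$ or $O$ is \emph{narrow} if $16r_b<R(i_b)$. A narrow ball is \emph{safe} if all clients it serves belong to the part of a single $z\in Z$, and \emph{lost} if all of them are loose. Every other ball of $A$ or $O$ is \emph{cut}. No ball of $A$ is lost, because its center belongs to $Z$. The next lemma is proved in Appendix~\ref{app}.

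\begin{lemma}\label{lem:ckr}
With probability at least $1/2$, the sum $\Sigma$ of $\sigma_b$ over the cut balls of $A$ and $O$ is at most $2000\,T\ln M$.
\end{lemma}

We assume this bound from now on. Repeating the algorithm $n$ times gives the stated success probability.

\paragraph{Proxies}
Scan the facilities with $R(i)<D$ in non-decreasing order of $R(i)$. Make $i$ a \emph{hub} if its $M$ nearest elements of $Z$ are disjoint from those of every earlier hub. There are at most $4k/M$ hubs, and every scanned $i$ is within distance $2R(i)$ of a hub.

Take a hub $h$ and a scale $s\in\{r_0,2r_0,4r_0,\dots,D\}$. The \emph{local proxy} for $(h,s)$ is the ball of radius $6s$ around a facility of largest capacity within distance $2s$ of $h$. By \eqref{eq:par}, there are at most $k/(6\Lambda)\le\delta k$ local proxies, and their radii sum to at most $T$.

Each ball $b$ of $A$ or of the LP receives a proxy $\hat b$. If $\sigma_b\ge D$, then $\hat b=(i_b,2\sigma_b)$, and we call it a \emph{global proxy}. Otherwise $\hat b$ is the local proxy for a hub within distance $2R(i_b)$ of $i_b$ and the least scale $s\ge\sigma_b$.

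\begin{claim}\label{cl:proxy}
The proxy $\hat b$ contains every part that meets $b$. Moreover $u_{\hat b}\ge u_b$ and $2\sigma_b\le r_{\hat b}\le12\sigma_b+6r_0$.
\end{claim}
\begin{proof}
For a global proxy this follows from \eqref{eq:contain}. For a local proxy, $i_b$ is within distance $2s$ of the hub. Hence $u_{\hat b}\ge u_b$ and $d(i_{\hat b},i_b)\le4s$. Now use \eqref{eq:contain} and $\sigma_b\le s\le2\sigma_b+r_0$.
\end{proof}

\begin{definition}
A \emph{plan} for a part $P$ serves some clients of $P$ with at most $M/\delta$ \emph{private} balls. It delegates each other client of $P$ to a proxy that contains $P$, using at most one global proxy. A private ball adds its radius to the \emph{cost} of the plan and $1$ to its \emph{size}. A client delegated to $t$ adds $q_t=r_t/u_t$ to the cost. It adds $1/u_t$ to the size if $r_t<D$, and nothing otherwise.

A \emph{schedule} consists of one plan for each part. Its size is the total size of its plans. Its cost is the total cost of its plans plus a fee $f_t=r_t$ for each global proxy $t$ that it uses.
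\end{definition}

\begin{lemma}\label{lem:exist}
Some schedule has cost at most $W$ and size at most $N^*=(1+\delta)k$.
\end{lemma}
\begin{proof}
Let $j$ be a client served by $a\in A$ and $o\in O$, where at least one of $a$ and $o$ is cut. The following rule chooses a proxy for $j$.
\begin{enumerate}
\item[(i)] If $o$ is cut, choose $\hat o$.
\item[(ii)] If $o$ is not cut, $\sigma_o<D$ and $u_o>u_a$, choose $\hat o$. This proxy is local.
\item[(iii)] Otherwise choose $\hat a$.
\end{enumerate}
In cases (ii) and (iii), $a$ is cut and $o$ is narrow. Hence $\sigma_a\ge R(j)\ge\frac{15}{16}R(i_o)\ge\sigma_o/2$.

Delegating $j$ adds at most $1/u_o$ to the size. This is immediate except in case (iii) with $u_a<u_o$. There $\sigma_o\ge D$, so $r_{\hat a}\ge2\sigma_a\ge D$ and nothing is added. The cost of delegating $j$ is at most $(12\sigma_o+6r_0)/u_o$ in case (i), and at most $(24\sigma_a+6r_0)/u_a$ in the other cases.

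Consider a part $P$, and let $O_P$ be the set of safe balls of $O$ whose clients lie in $P$. If $|O_P|\le M/\delta$, make these balls private. For any other client of $P$, its ball in $O$ is cut or lost. If that ball is lost, then the client is loose and its ball in $A$ is cut. So the rule applies to all these clients.

If $|O_P|>M/\delta$, then $P$ is the part of some $z\in Z$. We instead make private the safe balls of $A$ whose clients lie in $P$. The center $i$ of such a ball satisfies
\[
d(i,z)<R(z)/4+R(i)/16\le5R(z)/16+d(i,z)/16,
\]
so $d(i,z)<R(z)$. There are thus fewer than $M<\delta|O_P|$ of these balls. Every other client of $P$ has a cut ball in $A$, and the rule applies again.

Each ball of $O$ accounts for size at most $1$, either as a private ball or through its delegated clients. The private balls from $A$ add at most $\delta k$. So the size is at most $N^*$.

The private balls cost at most $13T$. Delegation costs at most $24\Sigma+6r_0\cdot5k=24\Sigma+30T$. Every global proxy used is the proxy of a cut ball, so the fees are at most $2\Sigma$. The total is at most $26\Sigma+43T\le W$. Finally, if a part uses several global proxies, move their clients to the one with the smallest $q_t$. This does not raise the cost, and it preserves the size because global proxies have radius at least $D$.
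\end{proof}

\paragraph{Finding a schedule}
In a \emph{relaxed} schedule, a part may use a global proxy $t$ whenever it lies within distance $3r_t$ of $i_t$. Cost and size are defined as before.

\begin{lemma}\label{lem:find}
In time $n^{\mathrm{poly}(1/\eps)}$ we can find a relaxed schedule of cost at most $6W$ and size at most $(1+2\delta)k$.
\end{lemma}
\begin{proof}
Fix $\mu>0$. For a part $P$ and a rate $q$, consider the plans that would be available if the only global proxy contained $P$ and had rate $q$. For $q=\infty$, allow no global proxy. Let $v_P(q)$ be the minimum of $\text{cost}+\mu\cdot\text{size}$ over those plans that cost at most $W$. This is non-decreasing in $q$.

To compute $v_P(q)$, enumerate the private balls and serve as many clients as possible by a maximum flow. Among the local proxies of a given radius that contain $P$, only one of largest capacity is needed. It therefore remains to enumerate at most $2+\log_2\Lambda$ numbers of delegated clients.

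Apply Lemma~\ref{lem:pd} to the parts and to the global proxies with fee at most $W$. The schedule of Lemma~\ref{lem:exist} shows that the hypothesis holds. Summing property (b) over that schedule gives $\sum_P\alpha_P\le W+\mu N^*$. By (a) and (c), we obtain a relaxed schedule whose cost $Y$ and size $N$ satisfy
\begin{equation}\label{eq:lag}
Y+\mu(N-N^*)\le W.
\end{equation}

Do this for $\mu=2^aW/k$ with $a=0,1,\dots,\ceil{\log_2(1/\delta)}$. If the first schedule has $N\le N^*$, then it has $Y\le3W$. If the last one has $N>N^*$, then it has $Y\le W$ and $N\le N^*+\delta k$. In either case we are done.

Otherwise some $\mu$ gives a schedule $S_1$ with size $N_1\le N^*$, while $\mu/2$ gives a schedule $S_2$ with size $N_2>N^*$. Let $Y_1$ and $Y_2$ be their costs. Put $G=N_2-N^*$ and $\gamma=G/(N_2-N_1)\le1$. From \eqref{eq:lag} we get $Y_2\le W$, $\mu G\le2W$ and
\[
\gamma Y_1\le W+\mu\gamma(N^*-N_1)\le W+\mu G\le3W.
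\]

The \emph{gain} of a part is the amount by which its size in $S_2$ exceeds its size in $S_1$, or $0$ if it does not. The gains sum to at least $N_2-N_1$. Starting from $S_2$, we will switch parts of positive gain to their plans in $S_1$ until the total gain reaches $G$.

Group the parts by their global proxy in $S_1$, with one more group for the parts that use none. The cost of a group is its fee plus the cost of its plans. Take whole groups in non-decreasing order of cost per gain, until only a fraction $\psi\in(0,1]$ of the gain of the next group is needed. The cost of the whole groups plus $\psi$ times the cost of this last group is at most $\gamma Y_1$.

Pay the fee of the last group, which is at most $W$, and take its parts in non-decreasing order of cost per gain. The final part taken costs at most $W$. The earlier ones together cost at most $\psi$ times the cost of the group. The resulting schedule has size at most $N^*$ and cost at most $Y_2+\gamma Y_1+2W\le6W$.
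\end{proof}

\paragraph{Opening the balls}
Take the schedule of Lemma~\ref{lem:find} and open its private balls. For a proxy $t$ with $\ell_t$ delegated clients, open $\ceil{\ell_t/u_t}$ copies. Rounding up costs at most the fee for each global proxy, and at most $T$ for all local proxies together. The radii therefore sum to at most $7W$.

The private balls and the copies of proxies of radius less than $D$ number at most $(1+2\delta)k+\delta k$. By \eqref{eq:par}, there are at most $7W/D\le\delta k$ other copies. Finally, triple the radii of the global proxies. All clients are now served within the capacities by at most $(1+4\delta)k=(1+\eps)k$ balls of total radius at most $21W$. This proves Theorem~\ref{thm:one}.

\section{Hardness for $p>1$}\label{sec:hard}

We reduce from dominating set. On graphs with $m$ vertices it is NP-hard to approximate within $c\ln m$ for some $c>0$ \cite{RS97}. For every sufficiently large constant $B$, it is NP-hard to approximate within $\ln B-O(\ln\ln B)$ on graphs of maximum degree $B$ \cite{CC08}.

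The reduction passes a surplus client along a chain of full balls. Chains of small balls also appear in the hardness proof for capacitated covering in \cite{BBIV17}. Here the point is that a finely spaced chain is almost free when $p>1$.

\paragraph{The instance}
Let $H$ be a graph with $m$ vertices and maximum degree at most $B\ge1$. Let $N[v]$ be the closed neighborhood of $v$, and put $U=B+1$ and $g=\ceil{(3U^3)^{1/(p-1)}}$. Let $t$ be the size of a minimum dominating set, so that $t\ge m/U$. The reduction tries all possible values of $t$.

For each vertex $v$ create a \emph{chain}, which is a path of length $2U^2$ with $s=2U^2g+1$ sites at spacing $1/g$. Place $U$ points at every site and one more point at the first site. For each $w\in N[v]$, mark a site of this chain as the \emph{port} $(v,w)$, keeping distinct ports at least $2U$ apart. For each $w$, join the ports $(v,w)$ with $v\in N[w]$ pairwise by edges of length $1$.

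Let $d$ be the shortest-path distance, truncated at $2U$. Every point is both a client and a facility of capacity $U$. Set $k=ms+t$, so that $k\le4mU^2g$.

\begin{lemma}\label{lem:yes}
The instance has a solution of cost at most $2t$, with distinct centers.
\end{lemma}
\begin{proof}
Take a minimum dominating set, and choose $w(v)\in N[v]$ in it for each $v$. Open a ball of radius $1/g$ at every site. On the chain of $v$, each site from the first one up to the port $(v,w(v))$ leaves one of its own points unserved. Each of these points, except the one at the port, is taken by the next site. Every such ball then serves $U$ points.

For each $w$ in the dominating set, at most $U$ points remain at the ports $(v,w)$. One ball of radius $1$ serves them. Each ball can be centered at a point that it serves. We have used at most $k$ balls, of total cost at most $t+msg^{-p}\le t+3mU^2g^{1-p}\le t+m/U\le2t$.
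\end{proof}

\begin{lemma}\label{lem:no}
Let $0\le\eps\le1/(4U^3g)$. From a solution of cost $Y$ with at most $(1+\eps)k$ balls, even one with repeated centers, we can find a dominating set of size at most $Y+2t$.
\end{lemma}
\begin{proof}
Call a ball \emph{crossing} if it serves points of at least two chains. A chain with no point served by a crossing ball needs $s+1$ balls of its own. By counting points, the other chains together need at least $s$ balls per chain. So at most $t+\eps k\le t+m/U\le2t$ chains are of the first kind. Add their vertices to the dominating set.

A crossing ball of radius at least $U$ costs at least $U$ and serves points of at most $U$ chains. Add the vertices of these chains.

Now consider a crossing ball of radius less than $U$, centered on the chain of $v$. Its radius is at least $1$. It reaches exactly one port $(v,w)$ of this chain, and it reaches no port with a different second coordinate. Hence $w$ dominates the vertices of all chains that the ball serves, and we add $w$. The crossing balls have added at most $Y$ vertices in total.
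\end{proof}

By Lemmas~\ref{lem:yes} and~\ref{lem:no}, a $(1+\eps,\beta)$-approximation gives a $(2\beta+2)$-approximation for dominating set whenever $\eps\le1/(4U^3g)$. For fixed $p$ the instance has size polynomial in $m$ and $B$. Taking $\eps=0$ and $B=m$ gives $\beta=\Omega(\log n)$. For a small constant $\eps>0$, take the largest $B$ with $4U^3g\le1/\eps$. Then $\ln B=\frac{p-1}{3p}\ln\frac1\eps-O_p(1)$, so $\beta=\Omega(\log\frac1\eps)$. This proves Theorem~\ref{thm:hard}.

\section{Discussion}\label{sec:disc}

We have shown that $(1+\eps)k$ balls suffice for a polynomial-time constant approximation of $\CSR_p$, and that a linear number of additional balls is necessary when $p>1$.

The main question left is whether $\CSR_1$ has a polynomial-time constant approximation with exactly $k$ balls. Our reduction says nothing about it, because for $p=1$ a chain costs as much as its length. For $p>1$, the best ratio lies between $\Omega(\log\frac1\eps)$ and $O(1/\eps^2)$. We also do not know whether Theorem~\ref{thm:one} extends to non-uniform hard capacities, since both of our algorithms open several copies of large balls.

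\appendix
\section{Deferred proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:pd}}

Initially every $\alpha_P$ is $0$ and no item is frozen. There is one stage for each value $q\in\{q_t\}_t\cup\{\infty\}$, in increasing order. In stage $q$, take the unfrozen items one at a time, and raise $\alpha_P$ until it equals $v_P(q)$ or $P$ freezes. When the inequality of a ball $t$ in (b) becomes an equality, $t$ is \emph{tight} and freezes all unfrozen items that it contains. The hypothesis keeps every $\alpha_P$ finite, and (b) holds throughout.

An item $P\subseteq t$ \emph{contributes} to $t$ if $\alpha_P>v_P(q_t)$. Every tight ball has a contributor, since its fee is positive. Scan the tight balls in non-increasing order of radius, and select each one that shares no contributor with a ball already selected. The contributors of a selected ball use that ball. Their $\alpha$-values sum to exactly its fee plus their payments.

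Consider any other item $P$. If $P$ never froze, then $\alpha_P=v_P(\infty)$, and it uses no ball. Otherwise some $t$ froze $P$, say in stage $q$. There is a selected ball $t'$, possibly $t$ itself, that has $r_{t'}\ge r_t$ and shares a contributor $P'$ with $t$. Let $P$ use $t'$. Every client of $P$ is within distance $2r_t+r_{t'}\le3r_{t'}$ of $i_{t'}$, which gives (a).

The item $P'$ froze no later than stage $q$, so $v_{P'}(q_{t'})<\alpha_{P'}\le v_{P'}(q)$. Hence $q_{t'}<q$. Then $P$ completed stage $q_{t'}$ without freezing, so $v_P(q_{t'})\le\alpha_P$. Summing over all items gives (c). \qed

\subsection{Proof of Lemma~\ref{lem:ckr}}

Let $b=(i,r)$ be narrow. Say that $z\in Z$ \emph{reaches} $b$ if $d(z,i)-r<\lambda R(z)$, and \emph{encloses} $b$ if $d(z,i)+r<\lambda R(z)$. If no $z$ reaches $b$, then $b$ is lost. If the first $z$ in the random order that reaches $b$ also encloses it, then $b$ is safe.

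Suppose that $z$ reaches $b$ for some value of $\lambda$. Then $d(z,i)<R(i)/16+(R(i)+d(z,i))/4$, so $d(z,i)<R(i)/2$. There are therefore fewer than $M$ such $z$, and each has $R(z)>R(i)/2$. Sort them by $(d(z,i)-r)/R(z)$, and let $z$ be the $a$-th.

The values of $\lambda$ for which $z$ reaches $b$ without enclosing it form an interval of length at most $2r/R(z)$. This event has probability at most $32r/R(i)$. For each such $\lambda$, the first $a$ elements of the sorted list all reach $b$, and $z$ precedes the others among them in the random order with probability $1/a$. Hence $b$ is cut with probability at most $32H_Mr/R(i)$, where $H_M\le2\ln M$ is the $M$-th harmonic number.

A narrow ball thus contributes at most $r+32H_Mr$ to the expectation of $\Sigma$. Any other ball has $\sigma_b\le17r_b$. The radii of $A$ and $O$ sum to at most $13T$, so
\[
\mathbb E[\Sigma]\le33H_M\cdot13T\le1000\,T\ln M.
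\]
Markov's inequality completes the proof. \qed

\end{document}
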